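\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newcommand{\cA}{\mathtt{A}}
\newcommand{\cB}{\mathtt{B}}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\slack}{\rightsquigarrow}

\begin{document}

\title{Upward Partitioned Book Embeddings\\ of Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the upward partitioned book embedding problem, each edge of a directed
acyclic graph is assigned to one of $k$ pages, and we seek a topological order
with no crossing on any page. Akitaya, Demaine, Hesterberg, and Liu proved
NP-completeness for $k\ge3$, and for $k\ge4$ when the pages are matchings,
using graphs of unbounded treewidth. On forests the answer is always yes. We
show that three pages make the problem NP-complete just beyond forests: on a
path plus one vertex and, with matching pages, on cacti of maximum degree
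three. We thereby determine the complexity of the matching version for every
combination of number of pages, maximum degree, and treewidth. Both reductions
have nearly linear size. We solve the problem in time $2^{O(n)}$ for every
fixed $k$, and show that the Satisfiability Hypothesis excludes time
$O(2^{n^{1-\varepsilon}})$ even on these two classes.
\end{abstract}

\section{Introduction}

\textbf{Book Embeddings.}
A \emph{book embedding}~\cite{BK79} orders the vertices of a graph along a line
and distributes the edges among \emph{pages}, so that no two edges of one page
have alternating endpoints. One page suffices exactly for the outerplanar
graphs. Each page behaves like a stack, which ties the subject to sorting with
networks of stacks~\cite{Tar72,CLR87}.

\textbf{Directed Graphs.}
A book embedding of a directed acyclic graph (DAG) is \emph{upward} if its
vertex order is topological~\cite{HPT99}. Oriented forests need only one
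page~\cite{HPT99}, outerplanar DAGs need a bounded number~\cite{JMU23}, and
one-page DAGs can be recognized in linear time~\cite{HP99}.

\textbf{Partitioned Problem.}
Suppose now that the page of every edge is prescribed. For undirected graphs,
deciding whether a suitable order exists is NP-complete on three
pages~\cite{ALN15}, although outerplanar instances are trivially positive.
Akitaya, Demaine, Hesterberg, and Liu~\cite{ADHL17} studied the upward version
on $k$ pages, UPBE-$k$, and its restriction UMPBE-$k$ to pages that are
matchings, which arises from Edmonds' map folding problem. They proved UPBE-$k$
NP-complete for $k\ge3$ and UMPBE-$k$ NP-complete for $k\ge4$, solved UMPBE-2
in linear time, and left UMPBE-3 open. Their reductions have at least quadratic
size and produce graphs with large complete bipartite minors.

Da Lozzo, Frati, and Rutter~\cite{DFR26} recently proved that UPBE-2 is
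NP-complete, and W[1]-hard with respect to treewidth. They also solved it in
cubic time on biconnected graphs of treewidth two. This raises the question of
how much the structure of the graph helps when there are more than two pages.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
Problem & Graphs & $k=2$ & $k\ge3$\\ \hline
UPBE & all & NP-complete \cite{DFR26} & NP-complete \cite{ADHL17}\\
UPBE & subdivided fans & $O(n^3)$ \cite{DFR26} &
 \textbf{NP-complete} [Thm.~\ref{thm:fan}]\\
UPBE & forests & always yes \cite{HPT99} & always yes \cite{HPT99}\\ \hline
UMPBE & cacti of degree $\le3$ & $O(n)$ \cite{ADHL17} &
 \textbf{NP-complete} [Thm.~\ref{thm:cactus}]\\
UMPBE & degree $\le2$ & $O(n)$ \cite{ADHL17} &
 {\boldmath$O(n)$} [Thm.~\ref{thm:dichotomy}]\\ \hline
\end{tabular}
\smallskip
\caption{Complexity by graph class. Bold entries are proved here.}
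\label{tab}
\end{table}

\textbf{Our Results.}
We prove that three pages are hard on two very restricted classes of
outerplanar graphs; see Table~\ref{tab}. A \emph{subdivided fan} is a cycle
with chords that all share one vertex. A \emph{cactus} is a connected graph in
which each edge lies on at most one cycle.

First, UPBE-3 is NP-complete on subdivided fans with a single source
(Theorem~\ref{thm:fan}). These graphs have treewidth two, pathwidth two, and a
feedback vertex set of size one. Lowering any of these numbers leaves only
forests, and with two pages the algorithm of~\cite{DFR26} applies.

Second, UMPBE-3 is NP-complete on cacti of maximum degree three
(Theorem~\ref{thm:cactus}). This yields a full classification: on graphs of
maximum degree at most $\Delta$ and treewidth at most $w$, UMPBE-$k$ is
NP-complete if $k\ge3$, $\Delta\ge3$, and $w\ge2$, and takes linear time in all
other cases (Theorem~\ref{thm:dichotomy}).

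Third, both reductions turn a 3-CNF formula with $m$ clauses into a graph with
$O(m\log m)$ vertices. Under the Satisfiability Hypothesis, the best exponent
in the running time is therefore $n^{1-o(1)}$ on these two classes, just as on
all graphs (Theorem~\ref{thm:time}). In particular, planarity brings no
$2^{O(\sqrt n)}$ algorithm of the kind known for two-page book
embedding~\cite{GMOPR24}.

We do not decide whether UMPBE-3 is hard at pathwidth two (our cacti have
pathwidth at most three), or whether UPBE-2 is polynomial for each fixed
treewidth.

Like Akitaya et al.~\cite{ADHL17}, we carry a total order along bundles of
nested edges. The difficulty is that an outerplanar graph cannot tie the paths
of a bundle together at each step. We leave the paths unconnected between their
ends, and synchronize them by giving each just enough edges to get past a common
sequence of obstacles. The logarithmic length of the paths comes from radix
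sort, a standard way of sorting with stacks; see~\cite{FP08,KL08} for sorting
in such networks.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:fan} treats subdivided
fans, Section~\ref{sec:matching} treats matching pages, and
Section~\ref{sec:time} treats running time.

\section{Definitions}\label{sec:def}

An instance of \textsc{Upward Partitioned $k$-Page Book Embedding} (UPBE-$k$)
is a simple $n$-vertex DAG whose edges are colored with at most $k$ colors. We
write $x<y$ if $x$ precedes $y$ in a given ordering of the vertices. Edges
$(x,y)$ and $(x',y')$ \emph{cross} if they have the same color and $x<x'<y<y'$.
An ordering is \emph{valid} if it is topological and no two edges cross. The
question is whether a valid ordering exists. In \textsc{Upward
Matching-Partitioned $k$-Page Book Embedding} (UMPBE-$k$), each color class is
a matching. Both problems are in NP, and hardness for $k=3$ implies hardness for
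all larger $k$. We use the colors $\cA,\cB,\cC$. Graph classes and width
parameters refer to the underlying undirected graph.

An edge $(x,y)$ \emph{spans} a vertex $z$ if $x<z<y$. In a valid ordering, two
disjoint edges of one color that span a common vertex are \emph{nested}: the
one with the earlier tail has the later head.

To construct orderings, we keep one stack per color and process the vertices one
at a time. At each vertex we pop its incoming edges, which must be topmost on
their stacks, and then push its outgoing edges. The resulting ordering is
valid. Indeed, if $(x,y)$ and $(x',y')$ have the same color and $x<x'<y$, then
$(x',y')$ is placed above $(x,y)$, so $y'\le y$.

A \emph{token} is a directed path, and its \emph{itinerary} is the word formed
by its edge colors. In terms of stacks, a token appears at its first vertex,
moves from the top of one stack to the top of the next at each internal vertex,
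and disappears at its last vertex. A token on top of its stack can make any
number of its moves in succession.

\section{UPBE is NP-Complete on Subdivided Fans}\label{sec:fan}

Both of our reductions start from 3-SAT and pass through the following problem
about shuffling a deck of cards.

\begin{definition}[Shuffle System]
A \emph{shuffle system} consists of a set $W=P\mathbin{\dot\cup}Q$ of $N$
elements and maps $f_1,\dots,f_R\colon W\to\{\cA,\cB\}$. A \emph{run} is a
sequence $\sigma_0,\dots,\sigma_R$ of total orders of $W$ such that, for each
$r$, the orders $\sigma_{r-1}$ and $\sigma_r$ agree on $f_r^{-1}(\cA)$ and on
$f_r^{-1}(\cB)$. An order is \emph{initial} if all of $P$ precedes all of $Q$,
and \emph{final} if all of $Q$ precedes all of $P$.
\end{definition}

\begin{lemma}\label{lem:shuffle}
Given a 3-CNF formula $\Phi$ with $m$ clauses, one can construct in polynomial
time a shuffle system with $N=6m$ and $R=6\lceil\log_2N\rceil$ such that:
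\begin{enumerate}[(a)]
\item if some run leads from an initial order to a final order, then $\Phi$ is
satisfiable;
\item if $\Phi$ is satisfiable, then there is a run from every initial order to
every final order.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeating literals if necessary, assume that each clause has three literal
occurrences. For each occurrence $o$, create $p_o\in P$ and $q_o\in Q$, and let
$o^+$ be the cyclically next occurrence in its clause. Define three partitions
of $W$:
\begin{itemize}
\item $\Pi_1$ has the classes
$K_\ell=\{p_o: o\text{ is an occurrence of }\ell\}\cup
\{q_o: o\text{ is an occurrence of }\neg\ell\}$, for the literals $\ell$;
\item $\Pi_2$ has the classes $\{p_o,q_o\}$;
\item $\Pi_3$ has the classes $\{q_o,p_{o^+}\}$.
\end{itemize}
Label the nonempty classes of each partition with distinct strings in
$\{\cA,\cB\}^\lambda$, where $\lambda=\lceil\log_2N\rceil$. For $i=1,2,3$ in
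turn, take the $2\lambda$ maps that send an element to letters
$1,\dots,\lambda,\lambda,\dots,1$ of the label of its class in $\Pi_i$.

These $2\lambda$ steps can lead from an order $\tau$ to an order $\tau'$ if and
only if $\tau$ and $\tau'$ agree on every class of $\Pi_i$. This is necessary
because each map is constant on classes. For sufficiency, sort stably by
letters $1,\dots,\lambda$ in turn. This arranges the classes by label and
preserves their internal orders, so it gives the same result from $\tau$ and
from $\tau'$. Follow the first sort forward and the second backward. Runs thus
correspond to sequences $\tau_0,\tau_1,\tau_2,\tau_3$ in which $\tau_{i-1}$ and
$\tau_i$ agree on the classes of $\Pi_i$. Call $o$ \emph{active} if $q_o<p_o$
in $\tau_1$, or equivalently in $\tau_2$.

(a) As $\tau_3$ is final, $q_o<p_{o^+}$ holds in $\tau_2$ for all $o$. A clause
with no active occurrence would give a cycle $p_o<q_o<p_{o^+}<\dots<p_o$ in
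$\tau_2$. As $\tau_0$ is initial, occurrences $o,o'$ of opposite literals
satisfy $p_o<q_{o'}$ and $p_{o'}<q_o$ in $\tau_1$. If both were active, we
would have $q_o<p_o<q_{o'}<p_{o'}<q_o$. So we can make all active occurrences
true, and this satisfies $\Phi$.

(b) Fix a satisfying assignment, an initial $\tau_0$, and a final $\tau_3$. Let
$\tau_1$ list the classes $K_\ell$ of the false literals and then those of the
true literals, each ordered as in $\tau_0$. The active occurrences are then the
true ones. We need an order $\tau_2$ that agrees with $\tau_1$ on each
$\{p_o,q_o\}$ and has $q_o<p_{o^+}$ for all $o$. These requirements orient
disjoint $6$-cycles, one per clause. In each cycle, the arcs $q_o\to p_{o^+}$
point one way around, and the arc $q_o\to p_o$ of an active occurrence points
the other way. The requirements are thus acyclic, and $\tau_2$ exists.\qed
\end{proof}

Fix $\Phi$ and this shuffle system. We represent $w\in W$ by the itinerary
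\[
I(w)=\cC\,f_1(w)\,\cC\,f_2(w)\,\cC\cdots\cC\,f_R(w)\,\cC .
\]
Suppose that such tokens lie on stack $\cC$ in the order $\sigma_{r-1}$, read
from bottom to top. We \emph{deal} them by moving each token $w$ to stack
$f_r(w)$. We can then \emph{collect} them on $\cC$ in any order $\sigma_r$ that
agrees with $\sigma_{r-1}$ on $f_r^{-1}(\cA)$ and on $f_r^{-1}(\cB)$. The next
two lemmas give the converse: they extract a run from a valid ordering.

\begin{lemma}\label{lem:tight}
Let $T$ be a token with exactly $t+1$ edges of color $\cC$. In a valid
ordering, let $x_0<y_1<x_1<\dots<y_t<x_t$ be vertices that are not on $T$ and
lie between its ends. Suppose that no $\cA$- or $\cB$-edge of $T$ spans an
$x_r$, and no $\cC$-edge of $T$ spans a $y_r$. Then the successive $\cC$-edges
of $T$ span $x_0,\dots,x_t$, respectively, and $y_r$ is spanned by an edge of
$T$ between those spanning $x_{r-1}$ and $x_r$.
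\end{lemma}

\begin{proof}
Each listed vertex is spanned by exactly one edge of $T$, and these edges occur
along $T$ in the order of the list. The edges spanning $x_0,\dots,x_t$ have
color $\cC$ and are distinct, as none spans a $y_r$. So they are all the
$\cC$-edges.\qed
\end{proof}

\begin{lemma}\label{lem:run}
Consider disjoint tokens with the itineraries $I(w)$, $w\in W$. Suppose that in
a valid ordering the successive edges of each token span the same vertices
$x_0,y_1,x_1,\dots,y_R,x_R$, respectively. Let $\sigma_r$ order $W$ by the
tails of the edges spanning $x_r$, or equivalently in reverse by their heads.
Then $\sigma_0,\dots,\sigma_R$ is a run.
\end{lemma}

\begin{proof}
Let $f_r(w)=f_r(w')$, and let $w$ precede $w'$ in $\sigma_{r-1}$. Their edges
over $x_{r-1}$ are nested, so that of $w$ ends later. Their edges over $y_r$
are also nested, and that of $w$ starts later, so it ends earlier. Hence $w$
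precedes $w'$ in $\sigma_r$.\qed
\end{proof}

\subsection{Gadgets}

Our graph $G$ will have a unique source $v$, which is therefore first in every
valid ordering. We say that $x$ has an \emph{$X$-spoke} if $(v,x)$ is an edge
of color $X$.

\medskip\noindent\textbf{Stop Gadget.}
A spoke blocks one page at its head. A stop blocks two.

\begin{definition}[Stop Gadget]
A \emph{stop from $x^-$ to $x^+$} is a path
$x^-\xrightarrow{\cA}x\xrightarrow{\cB}x^+$ in which $x^-$ has an $\cA$-spoke
and $x^+$ has a $\cB$-spoke. Its \emph{center} is $x$.
\end{definition}

\begin{lemma}\label{lem:stop}
In a valid ordering that begins with $v$, no $X$-edge of $G-v$ spans a vertex
with an $X$-spoke. No $\cA$- or $\cB$-edge of $G-v$ that is disjoint from a
stop spans its center.
\end{lemma}

\begin{proof}
In the first case the edge would cross the spoke. Hence an $\cA$-edge that is
disjoint from the stop and spans $x$ does not span $x^-$, and would cross
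$(x^-,x)$. Likewise, such a $\cB$-edge would cross $(x,x^+)$.\qed
\end{proof}

\noindent\textbf{Clock Gadget.}
The clock forces passing tokens alternately onto and off stack $\cC$. Write
$\slack$ for a \emph{slack path}, a directed path with itinerary $(\cA\cB)^N$.

\begin{definition}[Clock Gadget]
Take stops $S_{-2},\dots,S_{R+1}$ with centers $x_{-2},\dots,x_{R+1}$, vertices
$y_{-1},\dots,y_{R+1}$ with $\cC$-spokes, and vertices $z,b,b'$ with
$\cB$-spokes. The \emph{clock} is the directed path that begins with
$z\slack S_{-2}$ and traverses the stops in order, joined as follows:
\begin{align*}
&S_{r-1}\slack y_r\slack S_r \qquad (r=-1\text{ and }1\le r\le R),\\
&S_{-1}\slack y_0\xrightarrow{\cA}b\slack S_0,\qquad\quad
S_R\slack b'\xrightarrow{\cA}y_{R+1}\slack S_{R+1}.
\end{align*}
\end{definition}

The clock has no $\cC$-edge. The vertices $b$ and $b'$ will force the run to
begin with an initial order and to end with a final one.

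\subsection{Final Reduction}

Write $W=\{w_1,\dots,w_N\}$ and recall that $N$ is even. Let $f_0$ be $\cB$ on
$P$ and $\cA$ on $Q$, and let $f_{R+1}$ be $\cA$ on $P$ and $\cB$ on $Q$. The
graph $G$ consists of $v$, the clock, and the following parts, with all their
spokes.
\begin{enumerate}
\item For $1\le i\le N$, a token $T_i$ from $\alpha_i$ to $\omega_i$ with
itinerary
\[\cC\cA\cB\cC\;f_0(w_i)\;I(w_i)\;f_{R+1}(w_i)\;\cC .\]
Its third vertex $g_i$ has a $\cC$-spoke. All its vertices are new, except that
$\alpha_1=z$.
\item For odd $i$, a stop from $\omega_{i+1}$ to $\omega_i$.
\item For even $i$, a stop from $\alpha_i$ to $\alpha_{i+1}$, where
$\alpha_{N+1}$ is a new vertex.
\end{enumerate}
We call the stops in items 2 and 3 \emph{links}.

Ignoring directions, $G-v$ is a path. It runs backward through the clock,
forward through $T_1$, backward through $T_2$, and so on. Both of its ends have
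spokes and no vertex has two, so $G$ is a subdivided fan. It is acyclic because
$G-v$ is a path and $v$ is a source. Every $\alpha_i$ has a spoke, so $v$ is the
only source. There are $O(NR)=O(m\log m)$ vertices.

\begin{lemma}\label{lem:long}
In every valid ordering of $G$, the $R+4$ edges of color $\cC$ of each $T_i$
span $x_{-2},\dots,x_{R+1}$, respectively. For $0\le r\le R+1$, the single edge
of $T_i$ between those spanning $x_{r-1}$ and $x_r$ spans $y_r$.
\end{lemma}

\begin{proof}
Call $T_i$ \emph{long} if $\alpha_i<x_{-2}$ and $x_{R+1}<\omega_i$. By
Lemmas~\ref{lem:tight} and~\ref{lem:stop}, the statement holds for long tokens.
We show by induction that all tokens are long.

By Lemma~\ref{lem:stop}, no clock edge spans the center of a link, so this
center precedes or follows the whole clock. By the same lemma, the two edges of
a link span neither $x_{-2}$ nor $x_{R+1}$. Thus
\begin{equation}\label{eq:link}
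\text{each link lies entirely before $x_{-2}$ or entirely after $x_{R+1}$.}
\end{equation}

The token $T_1$ starts at $z<x_{-2}$. The $\cB$-edge of the link that ends at
$\omega_1>z$ cannot span $z$. So the center of this link follows $z$, and hence
follows the clock. Therefore $T_1$ is long.

Suppose that $T_i$ is long and $i<N$. If $i$ is even, then
$\alpha_i<\alpha_{i+1}<x_{-2}$ by~\eqref{eq:link}. The first edge of $T_i$
starts before $g_{i+1}$ and spans $x_{-2}$. It cannot span $g_{i+1}$, which has
a $\cC$-spoke. Hence $x_{-2}<g_{i+1}<\omega_{i+1}$, and \eqref{eq:link} gives
$x_{R+1}<\omega_{i+1}$. If $i$ is odd, then $x_{R+1}<\omega_{i+1}<\omega_i$
by~\eqref{eq:link}. The last edge of $T_i$ ends after $g_{i+1}$ and spans
$x_{R+1}$ but not $g_{i+1}$. Hence $\alpha_{i+1}<g_{i+1}<x_{R+1}$, and
\eqref{eq:link} gives $\alpha_{i+1}<x_{-2}$. In both cases $T_{i+1}$ is
long.\qed
\end{proof}

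\begin{theorem}\label{thm:fan}
For every $k\ge3$, UPBE-$k$ is NP-complete on subdivided fans with a single
source, even if deleting the source leaves a path.
\end{theorem}

\begin{proof}
Suppose that $G$ has a valid ordering. By Lemma~\ref{lem:long}, we can apply
Lemma~\ref{lem:run} to the subpaths with itineraries $I(w_i)$ and obtain a run
$\sigma_0,\dots,\sigma_R$.

Consider the edge of $T_i$ that spans $y_0$. If $w_i\in P$, it has color $\cB$,
so it ends before $b$ by Lemma~\ref{lem:stop}. If $w_i\in Q$, it has color
$\cA$ and does not cross $(y_0,b)$, so it ends after $b$. Thus $\sigma_0$ is
initial. Similarly, the edge of $T_i$ that spans $y_{R+1}$ starts before $b'$
if $w_i\in P$, and after $b'$ if $w_i\in Q$. So the edges over $x_R$ end
earlier for $P$ than for $Q$, and $\sigma_R$ is final. By
Lemma~\ref{lem:shuffle}(a), $\Phi$ is satisfiable.

Conversely, let $\Phi$ be satisfiable. We order $G-v$ with stacks, treating the
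clock as one more token. Whenever we process a vertex with an $X$-spoke, stack
$X$ will hold only edges incident to that vertex. Placing $v$ first then gives
a valid ordering of $G$. The clock passes each of its stops while all the $T_i$
are on $\cC$.
\begin{enumerate}
\item Process the links with even $i$, one after another, and then $z$. All the
$T_i$ are now on $\cC$.
\item The clock passes $S_{-2}$ and waits on $\cB$. Move all the $T_i$ to
$\cA$. The clock passes $y_{-1}$ and again waits on $\cB$. Move all the $T_i$
to $\cB$, which processes the $g_i$ while $\cC$ is empty. Then move them all to
$\cC$. The clock passes $S_{-1}$.
\item For $r=0,\dots,R+1$, deal the $T_i$ according to $f_r$, let the clock pass
$y_r$, collect the $T_i$ as specified below, and let the clock pass $S_r$.
Before a token moves onto or off the stack holding the clock, the clock hops to
the other of $\cA,\cB$. It thus always stays on top. Dealing or collecting
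needs at most $N$ hops, and a slack path provides $2N-1$. Unused hops are made
at the end of the slack path.

For $r=0$, the clock rests on $\cA$, on its edge $(y_0,b)$, while we collect
$P$ from $\cB$. It then passes $b$, and we collect $Q$. This gives an initial
order $\sigma_0$.

For $1\le r\le R$, follow a run from $\sigma_0$ to the final order that lists
$Q$ and then $P$, each by increasing index. This run exists by
Lemma~\ref{lem:shuffle}(b).

For $r=R+1$, the tokens of $P$ are on top and go to $\cA$ first. The clock then
passes $b'$ and rests on $\cA$ while $Q$ goes to $\cB$. After $y_{R+1}$, collect
in the order $T_1,\dots,T_N$.
\item The clock has now ended. Process the links with odd $i$ by decreasing $i$.
This removes $T_N,\dots,T_1$ from $\cC$.\qed
\end{enumerate}
\end{proof}

\section{UMPBE}\label{sec:matching}

With three matching pages every vertex has degree at most three, and in a cactus
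a token lies on at most one cycle. We therefore give each token a spiral of its
own to attach to, and force all the spirals to wind around a common center.

\subsection{Gadgets}

\begin{definition}[Spiral Gadget]
For $L\ge4$, a \emph{spiral} of depth $L$ has vertices $s_0,\dots,s_L$ and
$t_0,\dots,t_{L-1}$, joined by:
\begin{enumerate}
\item the $\cA$-edges $(s_\ell,t_\ell)$ and the $\cB$-edges
$(s_{\ell+1},t_\ell)$, for $0\le\ell<L$;
\item the \emph{anchor}, a token from $s_0$ to $s_1$ with itinerary
$\cC\cA\cB\cC$;
\item the \emph{lid}, a $\cC$-edge $(s_{L-2},t_{L-1})$.
\end{enumerate}
\end{definition}

\begin{definition}[Frame Gadget]
A \emph{frame} consists of $M$ disjoint spirals of depth $L$, distinguished by
superscripts, a directed path $h_M\to\dots\to h_1$ colored alternately $\cA$
and $\cB$, called the \emph{backbone}, and the $\cC$-edges $(s_L^i,h_i)$ for
$1\le i\le M$.
\end{definition}

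\begin{lemma}\label{lem:frame}
In every valid ordering of a frame, each $s$-vertex precedes each $t$-vertex,
and $s^i_{\ell-2}<s^j_\ell$ for all $i,j$ and all $2\le\ell\le L$.
\end{lemma}

\begin{proof}
Fix spiral $i$ and omit its superscript. The anchor gives $s_0<s_1$. Suppose
that $s_{\ell-1}<s_\ell$, where $1\le\ell<L$. The $\cA$-edge
$(s_{\ell-1},t_{\ell-1})$ then spans $s_\ell$, which forces
$t_\ell<t_{\ell-1}$. Now the $\cB$-edge $(s_\ell,t_{\ell-1})$ spans $t_\ell$,
which forces $s_\ell<s_{\ell+1}$. By induction,
\begin{equation}\label{eq:spiral}
s_0<s_1<\dots<s_L<t_{L-1}<\dots<t_0 .
\end{equation}

The lid spans $s_L$, so $s_L<h_i<t_{L-1}$. A backbone edge that starts between
$s_L$ and $t_{L-1}$ cannot span $t_{L-1}$, as it would cross
$(s_{L-1},t_{L-1})$ or $(s_L,t_{L-1})$. A backbone edge that ends between
$s_{L-1}$ and $t_{L-1}$ cannot span $s_{L-1}$, as it would cross
$(s_{L-1},t_{L-1})$ or $(s_{L-1},t_{L-2})$. Following the backbone forward and
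backward from $h_i$, we see that all of it lies between $s_{L-1}$ and
$t_{L-1}$. So the lid of spiral $i$ spans every $h_j$. It does not cross
$(s^j_L,h_j)$, and hence
\[
s^i_{L-2}<s^j_L<h_j<t^i_{L-1}\qquad\text{for all }i,j .
\]
Together with~\eqref{eq:spiral}, this proves the first claim, and the second
for $\ell=L$ or $i=j$.

By the first claim, disjoint edges of one color from $s$-vertices to
$t$-vertices are nested. Let $i\ne j$ and $\ell\ge3$, and suppose that
$s^i_{\ell-2}<s^j_\ell$. Nesting in color $\cB$ gives
$t^j_{\ell-1}<t^i_{\ell-3}$. Nesting in color $\cA$ then gives
$s^i_{\ell-3}<s^j_{\ell-1}$. Downward induction on $\ell$ completes the
proof.\qed
\end{proof}

\subsection{Final Reduction}

Take a frame with $M=N+2R$ spirals of depth $L=8R+11$. For $1\le j\le4R+4$,
call the vertex $s_{2j}$ of a spiral its \emph{station $j$}. The graph $G'$ is
obtained by adding the following $M$ tokens, one to each spiral. Each joins two
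stations of its spiral and has new internal vertices.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
Token & Itinerary & First station & Last station\\ \hline
$T_w$, $w\in P$ & $I(w)$ & $R+1$ & $4R+3$\\
$T_w$, $w\in Q$ & $I(w)$ & $R+2$ & $4R+4$\\
$U_r$, $1\le r\le R$ & $\cC(\cA\cB)^N\cC$ & $R+1-r$ & $R+3r+1$\\
$D_r$, $1\le r\le R$ & $\cC\cA\cC$ & $R+3r$ & $R+3r+2$\\ \hline
\end{tabular}
\end{center}
The token $U_r$ starts beneath all the $T_w$, which must leave $\cC$ to let it
out. The token $D_r$ determines when this happens.

No itinerary has two equal consecutive letters, and each frame vertex has at
most one edge of each color. So the colors are matchings and the maximum degree
is three. Without the anchors, the added tokens, and the lids, $G'$ is a tree.
These close pairwise vertex-disjoint cycles, so $G'$ is a cactus. It is acyclic,
since the $t$-vertices are sinks, no edge leaves the backbone, and tokens lead
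from lower to higher subscripts. A spiral with its token is a chain of cycles
and paths, and has pathwidth two. Adding $h_i$ to all bags of spiral $i$, and
joining consecutive spirals by the bags $\{h_i,h_{i+1}\}$, shows that $G'$ has
pathwidth at most three. It has $O(ML+NR)=O(m\log m)$ vertices.

\begin{theorem}\label{thm:cactus}
For every $k\ge3$, UMPBE-$k$ is NP-complete on cacti of maximum degree three
and pathwidth at most three.
\end{theorem}

\begin{proof}
Suppose that $G'$ has a valid ordering. By Lemma~\ref{lem:frame}, stations with
smaller numbers precede stations with larger numbers, regardless of their
spirals, and all tokens precede all $t$-vertices. Every station has an
$\cA$-edge and a $\cB$-edge to $t$-vertices. Therefore a token edge that spans a
station has color $\cC$.

For $1\le r\le R$, let $x_{r-1}$ be the first vertex of $D_r$, and let $y_r$
and $z_r$ be the second and the last vertex of $U_r$. Put $x_R=z_R$. The
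station $x_{r-1}$ is spanned by a $\cC$-edge of $U_r$, that is, by its first or
its last edge. The station $z_r$ is spanned by a $\cC$-edge $e$ of $D_r$, whose
tail is $x_{r-1}$ or later. If the last edge of $U_r$ spanned $x_{r-1}$, it
would cross $e$. So the first edge does, and
\[
x_{r-1}<y_r<z_r\le x_r .
\]
Each $T_w$ starts before $x_0$ and ends after $x_R$. It also starts later than
$U_r$, so a $\cC$-edge of $T_w$ that spanned $y_r$ would cross the first edge
of $U_r$. Lemmas~\ref{lem:tight} and~\ref{lem:run} now give a run
$\sigma_0,\dots,\sigma_R$. The tokens of $P$ start before those of $Q$, so
$\sigma_0$ is initial. They also end before those of $Q$, so $\sigma_R$ is
final. By Lemma~\ref{lem:shuffle}(a), $\Phi$ is satisfiable.

Conversely, let $\Phi$ be satisfiable. Begin with the sequence
\[
s_0^1,\dots,s_0^M,\ \dots,\ s_L^1,\dots,s_L^M,\ \
h_M,\dots,h_1,\ \
t_{L-1}^M,\dots,t_{L-1}^1,\ \dots,\ t_0^M,\dots,t_0^1 .
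\]
Backbone edges join consecutive vertices. The other edges between listed
vertices are nested within each color. We insert the moves of the anchors and
of the added tokens into the gaps of this sequence, so that at each listed
vertex all tokens present are on $\cC$. Their $\cA$- and $\cB$-edges then span
no listed vertex, and their $\cC$-edges end before the first lid starts. So it
suffices that the tokens obey the stack discipline among themselves.

In the gap after $s_0^M$, move all anchors to $\cA$, then all to $\cB$, then
all to $\cC$. This reverses their order, so they can end at
$s_1^1,\dots,s_1^M$.

After the stations numbered $R+2$, stack $\cC$ holds, from the bottom,
$U_R,\dots,U_1$ and then the $T_w$ in an initial order $\sigma_0$. Let
$\sigma_R$ be the reverse of the order of the last vertices of the $T_w$. It is
final, so Lemma~\ref{lem:shuffle}(b) gives a run $\sigma_0,\dots,\sigma_R$.

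When $D_r$ starts, $\cC$ holds $U_R,\dots,U_r$, then the $T_w$ in the order
$\sigma_{r-1}$, then $D_r$. In the next gap, move $D_r$ to $\cA$, deal the
$T_w$ according to $f_r$, and move $U_r$ to $\cA$. Collect the $T_w$ in the
order $\sigma_r$, and return $D_r$ to $\cC$. Whenever $U_r$ covers the next
token to be moved, it hops to the other of $\cA,\cB$. This takes at most
$N+1\le2N-1$ hops. Finally $U_r$ makes its remaining moves and lands on top of
$\cC$. Now $U_r$ and then $D_r$ can end at their stations. After step $R$, only
the $T_w$ remain. They lie in the order $\sigma_R$ and can end at their stations
as well.\qed
\end{proof}

\subsection{Forests and Cycles}

\begin{theorem}\label{thm:dichotomy}
Fix positive integers $k,\Delta,w$. On graphs of maximum degree at most
$\Delta$ and treewidth at most $w$, UMPBE-$k$ is NP-complete if $k\ge3$,
$\Delta\ge3$, and $w\ge2$. Otherwise it can be decided in linear time.
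\end{theorem}

\begin{proof}
Cacti have treewidth at most two, so hardness follows from
Theorem~\ref{thm:cactus}. For $k\le2$, a linear-time algorithm is given
in~\cite{ADHL17}. For $w=1$ the graph is a forest, which has an upward embedding
even on one page~\cite{HPT99}. Let $\Delta\le2$. Components can be ordered
separately, and paths and two-colored cycles are already covered. We show by
induction on the length that every acyclically oriented, properly edge-colored
cycle with at least three colors has a valid ordering.

For a triangle, any topological order works. In a longer cycle, call an edge
\emph{good} if its two neighboring edges have different colors and at least
three colors remain after its removal. We claim that two edges are good. The
colors do not have period two, and a cyclic sequence of every second color
cannot change exactly once. So at least two edges have differently colored
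neighbors. If one of them, $e$, is not good, then the other edges alternate
between two colors and $e$ has a third. In that case both neighbors of $e$ are
good.

At most one edge points around the cycle in the opposite direction to all the
others. So we can contract a good edge $(x,y)$ without creating a directed
cycle. The result has a valid ordering by induction. Replace the contracted
vertex by $x,y$, placed consecutively. The edge $(x,y)$ crosses nothing. A new
crossing could only involve its two neighbors, and these have different
colors.\qed
\end{proof}

\section{Running Time}\label{sec:time}

The \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH90} asserts
that there is no $\varepsilon>0$ for which satisfiability of CNF formulas of
bit length $s$ can be decided in time $O(2^{s^{1-\varepsilon}})$. Unlike the
Exponential Time Hypothesis, it is consistent with the recently announced
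subexponential algorithms for 3-SAT; see~\cite{MIT26}.

\begin{theorem}\label{thm:time}
For every fixed $k$, UPBE-$k$ can be solved in time $2^{O(n)}$. Under the
Satisfiability Hypothesis, neither of the restricted problems in
Theorems~\ref{thm:fan} and~\ref{thm:cactus} can be solved in time
$O(2^{n^{1-\varepsilon}})$ for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
We use the standard encoding of pages by parentheses~\cite{Jac89}. A
crossing-free page on the positions $1,\dots,n$ is outerplanar, so it has at
most $2n$ edges. For each position, write a closing parenthesis per incoming
edge, an opening parenthesis per outgoing edge, and a separator. This word has
length at most $5n$ and determines the page. We can therefore list, in time
$2^{O(kn)}$, all $k$-colored DAGs on $\{1,\dots,n\}$ whose natural order is
valid. The input is positive exactly when it is isomorphic to one of them,
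respecting colors and directions. Each such test reduces in polynomial time to
graph isomorphism, which is decidable in quasipolynomial time~\cite{Bab16}.

A CNF formula of bit length $s$ can be converted to an equisatisfiable 3-CNF
formula with $m=O(s)$ clauses. Both reductions then produce $n=O(s\log s)$
vertices in polynomial time. For $0<\varepsilon<1$, an algorithm with running
time $O(2^{n^{1-\varepsilon}})$ would thus decide satisfiability in time
$O(2^{s^{1-\varepsilon/2}})$.\qed
\end{proof}

\end{document}
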